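\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\Delta^\star}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title{Cyclic Coloring of Plane Graphs\\ with Maximum Face Size at Least 16}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 1987 conjecture of Plummer and Toft says that if a $3$-connected plane graph has maximum face size $\D$, then $\D+2$ colors suffice to color its vertices with no color repeated on a face. Dvo\v r\'ak, Hebdige, Hl\'asek, Kr\'al' and Noel settled the cases $\D=16$ and $\D=17$ using a computer. We give a computer-free proof, which covers all $\D\ge 16$ at once.
\end{abstract}

\section{Introduction}

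A vertex-coloring of a plane graph is \emph{cyclic} if no color appears twice on the same face. The notion is due to Ore and Plummer~\cite{OP}. For plane graphs with maximum face size $\D$, Borodin~\cite{B84} conjectured that $\lfloor 3\D/2\rfloor$ colors are always enough. This is the Four Color Theorem when $\D=3$, and it also holds for $\D=4$~\cite{B84} and $\D=6$~\cite{HK}; see~\cite{B13,JS} for further results. Far fewer colors should be needed when the graph is $3$-connected.

\begin{conjecture}[Plummer and Toft~\cite{PT}]\label{conj}
If a plane graph is $3$-connected and has maximum face size $\D$, then it can be cyclically colored with $\D+2$ colors.
\end{conjecture}

It is known that $\D+5$ colors always suffice for these graphs~\cite{EH}, and that $\D+1$ colors suffice if $\D\ge60$~\cite{EHJ}. Hor\v n\'ak and Jendrol'~\cite{HJ} verified Conjecture~\ref{conj} for $\D\ge24$, Hor\v n\'ak and Zl\'amalov\'a~\cite{HZ} for $\D\ge18$, and Dvo\v r\'ak, Hebdige, Hl\'asek, Kr\'al' and Noel~\cite{DHHKN} for $\D\in\{16,17\}$. The last proof uses a computer to find the discharging rules, to check most of the reducible configurations, and to check the final charges. We prove the following without a computer.

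\begin{theorem}\label{main}
Let $\D\ge16$. If all faces of a $3$-connected plane graph have size at most $\D$, then the graph can be cyclically colored with $\D+2$ colors.
\end{theorem}

Our proof also uses discharging. Section~\ref{sec-redu} establishes six lemmas about a minimal counterexample. The main tool there is to uncolor the two ends of an edge and to maximize the number of colors shared by the two faces at that edge. This takes the place of the enumeration of colorings in~\cite{DHHKN}. Section~\ref{sec-rules} lists six discharging rules, and Section~\ref{sec-analysis} derives a contradiction from them. Apart from textbook facts, the only result used without proof is Halin's Proposition~\ref{halin}.

Several ingredients come from earlier work. The degree bound in Lemma~\ref{deg} is from~\cite{HJ}, and Lemma~\ref{tf} is from~\cite{HZ}; we include proofs of both. Lemma~\ref{tri} and its proof are a variant of the treatment of the configurations TRIANGLE in~\cite{DHHKN}. From that paper we also take A-triangles, columns, and the idea of sending charge to a triangle along an edge between two big faces. Lemmas~\ref{two}--\ref{col} concern configurations of the kind checked there by computer; in particular, a bound of the form in Lemma~\ref{two}(i) appears there. The first assertion of Lemma~\ref{col} is deduced in~\cite{DHHKN} from~\cite{HJ}. Our initial charges are essentially the Euler contributions of Lebesgue~\cite{L}.

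\section{Notation}

Fix $\D\ge16$ and a set of $\D+2$ colors. Throughout, $G$ is a counterexample to Theorem~\ref{main} with the fewest vertices and, subject to this, the fewest edges. We identify a face $F$ with its vertex set, so its \emph{size} is $|F|$. We write \emph{$k$-vertex} and \emph{$k$-face} for a vertex of degree $k$ and a face of size $k$, and use $(\le k)$ and $(\ge k)$ in the same way. A \emph{triangle} is a $3$-face and a \emph{square} is a $4$-face. A face is \emph{medium} if its size is $5$, $6$, $7$ or $8$, and \emph{large} if its size is at least $9$.

As $G$ is $3$-connected, its faces are bounded by induced cycles, and two faces that meet do so in a single vertex or a single edge. Two distinct vertices on a common face are \emph{cyclic neighbors}. The number of cyclic neighbors of $v$ is therefore
\[ \cd(v)=\sum_{F\ni v}(|F|-2). \]
A \emph{coloring of $G-X$} assigns colors to the vertices outside $X$ so that cyclic neighbors \emph{in $G$} get different colors. A face \emph{misses} a color if none of its vertices has that color. Every face misses at least two colors.

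A vertex is \emph{thin} if it is a $3$-vertex on a triangle or a $4$-vertex on two triangles. A triangle is \emph{thin} if all its vertices are thin, and it is an \emph{A-triangle} if they are all $3$-vertices. A \emph{ladder vertex} is a $3$-vertex on two squares. A square $xyuv$ is a \emph{column} of a face $C$ if its vertices are $3$-vertices, it shares $xy$ with $C$, and it shares $uv$ with another square.

\section{Construction of discharging rules}

This section only motivates the rules. A vertex $v$ starts with a charge roughly proportional to $\deg(v)/2-1-\sum_{F\ni v}1/|F|$. Since $\cd(v)\ge18$, negative charge occurs only at $3$-vertices on triangles and squares. Vertices of higher degree can pay for their own triangles and squares unless they are thin. The difficulty is thus with thin triangles and with squares formed by $3$-vertices.

A thin triangle surrounded by large faces gets what it needs from its neighbors. Along a medium face, however, triangles and squares can form a chain that occupies every second edge. The face collects the charge of the chain, and the vertices at its two ends pay the deficit. If the chain closes up, then the face has size $6$ or $8$, and the reducible configurations provide a vertex outside the face that can pay.

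\section{Reducible configurations}\label{sec-redu}

\subsection{Basic configurations}

\begin{proposition}[Halin~\cite{H}]\label{halin}
In a $3$-connected graph on at least five vertices, each $3$-vertex is an end of an edge whose contraction preserves $3$-connectivity.
\end{proposition}

\begin{lemma}\label{deg}
For every vertex $v$, there is a coloring of $G-v$. Hence $\cd(v)\ge\D+2$.
\end{lemma}

\begin{proof}
If $v$ is a $3$-vertex, contract the edge given by Proposition~\ref{halin}, suppress parallel edges, and use minimality. In particular, no $3$-vertex lies on two triangles.

Suppose that $\deg(v)\ge4$. In each $(\ge4)$-face at $v$, join the two neighbors of $v$. Call the resulting $3$-connected plane graph $G^+$. The graph $H=G^+-v$ is $2$-connected, and it has minimum degree at least three by the previous paragraph. It suffices to find a neighbor $u$ of $v$ that lies in no $2$-cut of $H$. Indeed, $G^+/uv$ is then $3$-connected, and a cyclic coloring of it gives a coloring of $G-v$.

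We may assume that $H$ has a $2$-cut. Choose a $2$-cut $S$ and a component $K$ of $H-S$ with $|K|$ minimum. Then $|K|\ge2$, and $K$ contains a neighbor $u$ of $v$. By minimality, each component of $K-u$ has neighbors at both vertices of $S$. So $H-u$ contains two internally disjoint paths between the vertices of $S$. If $\{u,u'\}$ were a cut, some component of $H-\{u,u'\}$ would therefore avoid $S$. This component contains a neighbor of $u$, so it lies in $K-u$, contrary to the choice of $K$.
\end{proof}

\begin{lemma}\label{tf}
No triangle shares an edge with another $(\le4)$-face.
\end{lemma}

\begin{proof}
Suppose that a triangle $T=uvt$ shares $uv$ with a $(\le4)$-face $Q$. By minimality, $G-uv$ has a $2$-cut. Its removal leaves two components, $K\ni v$ and $K'\ni u$. The cut consists of $t$ and a vertex $x$ of $Q$, and by symmetry we may assume that $Q\cap K=\{v\}$. The vertices $t$ and $x$ lie on two common faces of $G-uv$, so they are cyclic neighbors in $G$. A face other than $T$ and $Q$ that meets both $K$ and $K'$ contains $t$ and $x$ as non-consecutive vertices. Hence there is at most one such face $F$; put $F=\emptyset$ if there is none.

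By Lemma~\ref{deg}, each of $K\cup\{t,x\}$ and $K'\cup\{t,x\}$ can be colored, and we may assume that the colorings agree on $t$ and $x$. At least $\max\{|F\cap K|+2,3\}$ of the other $\D$ colors are unused on $F\cap K'$. Permute these $\D$ colors on $K$ so that the vertices of $(F\cap K)\cup\{v\}$ get such unused colors and $v$ avoids the at most two colors on $Q\cap K'$. The result is a cyclic coloring of $G$.
\end{proof}

By Lemma~\ref{tf}, a thin vertex lies on exactly two $(\ge5)$-faces, which we call its \emph{main faces}. They contain all its cyclic neighbors. Thus \emph{a thin vertex can be recolored with any color missed by both its main faces}.

Given a triangle $abc$, we write $A$, $B$ and $C$ for the other faces at the edges $ac$, $ab$ and $bc$, respectively; see Figure~\ref{fig}.

\begin{lemma}\label{tri}
Let $abc$ be a triangle such that $b$ and $c$ are thin and $\cd(c)=\D+2$. Then $a$ has at least $\D+1-|B|$ cyclic neighbors outside $A\cup B$. In particular, $a$ is not thin.
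\end{lemma}

\begin{proof}
In a coloring of $G-c$, every color appears exactly once on $A\cup C$. Neither $a$ nor $b$ can be recolored, as its old color could then be given to $c$. So each of the $\D+2-|B|$ colors missed by $B$ appears on $C$. At most one of them appears on $A$, since $|A\cap C|\le2$. Each of the others must appear on a cyclic neighbor of $a$ outside $A\cup B$.
\end{proof}

Lemmas~\ref{deg} and~\ref{tri} give the following lower bounds on the sum of the sizes of the main faces of a thin vertex. We use them without further reference.
\begin{center}
\begin{tabular}{|l|cc|}
\hline
 & in general & on a thin triangle\\
\hline
thin $3$-vertex & $\D+5\ge21$ & $\D+6\ge22$\\
thin $4$-vertex & $\D+4\ge20$ & $\D+5\ge21$\\
\hline
\end{tabular}
\end{center}
Likewise, if a $3$-vertex lies on a square, then the sizes of its other two faces sum to at least $\D+4\ge20$. In particular, the third face at a ladder vertex is a $\D$-face.

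\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.2,n/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small}]
\node[n] (c) at (0,0) {$c$}; \node[n] (f) at (1,0) {$f$};
\node[n] (a) at (-0.8,0.6) {$a$}; \node[n] (b) at (-0.8,-0.6) {$b$};
\node[n] (d) at (-1.7,0.9) {$d$}; \node[n] (e) at (-1.7,-0.9) {$e$};
\node[n] (aa) at (1.8,0.6) {$a'$}; \node[n] (bb) at (1.8,-0.6) {$b'$};
\node[n] (dd) at (2.7,0.9) {$d'$}; \node[n] (ee) at (2.7,-0.9) {$e'$};
\draw (d)--(a)--(c)--(f)--(aa)--(dd) (e)--(b)--(c) (f)--(bb)--(ee) (a)--(b) (aa)--(bb);
\node at (0.5,0.8) {$A$}; \node at (0.5,-0.8) {$C$};
\node at (-1.5,0) {$B$}; \node at (2.5,0) {$B'$};
\begin{scope}[xshift=4.8cm]
\node[n] (xx) at (0,0.5) {$x'$}; \node[n] (v) at (1,0.5) {$v$};
\node[n] (x) at (2,0.5) {$x$}; \node[n] (z) at (2.9,0.9) {$z$};
\node[n] (yy) at (0,-0.5) {$y'$}; \node[n] (u) at (1,-0.5) {$u$};
\node[n] (y) at (2,-0.5) {$y$}; \node[n] (zz) at (2.9,-0.9) {$z'$};
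\draw (xx)--(v)--(x)--(z) (yy)--(u)--(y)--(zz) (xx)--(yy) (v)--(u) (x)--(y);
\node at (1,1.1) {$A$}; \node at (1,-1.1) {$B$}; \node at (2.8,0) {$C$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Notation for triangles (drawn here as A-triangles) and for a column.}
\label{fig}
\end{figure}

\subsection{Configurations with thin triangles}

In this subsection, $abc$ is a thin triangle, $c$ is a $3$-vertex, and the third neighbor $f$ of $c$ is a $3$-vertex on a $(\le4)$-face. If $a$ is a $3$-vertex, its third neighbor is denoted by $d$; if $b$ is, its third neighbor is denoted by $e$. We call $B$ \emph{double} if $a$ and $b$ are $3$-vertices and $d$ and $e$ are thin.

In a coloring of $G-\{c,f\}$, a color is \emph{shared} if it appears on both $A$ and $C$, \emph{private} to one of these faces if it appears on that one only, and \emph{absent} if it appears on neither. A \emph{private vertex} is a thin vertex of $A\cup C$ with a private color.

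The vertex $f$ has at most one cyclic neighbor outside $A\cup C$, and $c$ has none. So a coloring with two absent colors would extend to $G$. Call a coloring of $G-\{c,f\}$ \emph{good} if it has an absent color, and denote this color by $\omega$. Uncoloring $f$ in a coloring of $G-c$ yields a good coloring. Counting the colors on $A\cup C$ shows that every good coloring has exactly
\[ r=|A|+|C|-\D-5\ge1 \]
shared colors, and that \emph{no coloring of $G-\{c,f\}$ has more than $r$ shared colors}. Good colorings therefore have the following property, and the same with $A$ and $C$ exchanged.
\begin{quote}
$(*)$ If $B\cap C$ contains a private vertex, then $B$ misses no color private to $A$.
\end{quote}
Indeed, giving such a color to that vertex would create one more shared color.

\begin{lemma}\label{two}
Suppose that $f$ lies on a thin triangle $a'b'f$, where $a'\in A$ and $b'\in C$. Let $B'$ be the other face at $a'b'$.
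\begin{itemize}
\item[(i)] It holds that $|A|+|C|\ge\D+7$.
\item[(ii)] If $|A|+|C|=\D+7$ and $B$ is double, then $|B|\ge\D-1$.
\item[(iii)] If $|A|+|C|=\D+7$ and $C$ is an $8$-face consisting of thin $3$-vertices, then $B$ and $B'$ are not both double.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $B\ne B'$, since $a$ and $a'$ are not consecutive on $A$. We first prove a claim, which by symmetry also applies to $B'$.

\smallskip
\noindent\emph{Claim. Suppose that $r=1$, or that $r=2$ and $B$ is double. In every good coloring, both $A\cap B$ and $B\cap C$ contain a private vertex. Hence, by $(*)$, $B$ misses no private color.}
\smallskip

Suppose that $A\cap B$, say, contains no private vertex. Then $r$ thin vertices of $A\cap B$ carry all the shared colors, and $b$ is private. The face $B$ misses a color other than $\omega$, and by $(*)$ this color is private to $C$. Uncolor the $r$ vertices. Now no color is shared, only $\omega$ is absent, and there are $r+1$ colors that appear on $C$ and are missed by both $A$ and $B$. The face $B'$ misses some color $\gamma\ne\omega$. Recolor $a'$ or $b'$ with $\gamma$ so that $\gamma$ becomes shared. At least $r$ of the $r+1$ colors still appear on $C$ and are missed by $A$ and $B$. Giving them to the uncolored vertices yields $r+1$ shared colors. This proves the claim.

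If the claim applies to both $B$ and $B'$, then these faces cannot both miss $\omega$. Otherwise, we could give $\omega$ to a private vertex of $A\cap B$ and to a private vertex of $B'\cap C$, creating one more shared color.

If $r=1$, the claim forces both $B$ and $B'$ to miss $\omega$. This proves (i). In (ii), we have $r=2$, so $B$ misses at most three colors, as required.

For (iii), suppose that $B$ and $B'$ are double, and take a good coloring with shared colors $\rho$ and $\sigma$. By symmetry, we may assume that $B'$ misses exactly $\rho$ and $\sigma$, and that $B$ misses $\rho$. The face $C$ consists of $c$, $f$, two vertices of $B$, two vertices of $B'$, and two vertices with a common second main face $E$. One of the last two, say $g$, has color $\rho$.

If $E$ misses a color private to $A$, give it to $g$ and give $\rho$ to a private vertex of $B\cap C$. This yields three shared colors. If $E$ misses a color $\gamma$ private to $C$, exchange the colors $\gamma$ and $\rho$ on $C$. This yields a good coloring in which $B$ or $B'$ misses the private color $\gamma$, contrary to the claim. So $E$ misses exactly $\sigma$ and $\omega$. Then $\sigma$ appears on $B\cap C$, and thus $B$ misses $\omega$. Give $\omega$ to $g$ and to a private vertex of $A\cap B$, and give $\rho$ to a private vertex of $B'\cap C$. Again three colors are shared, a contradiction.
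\end{proof}

\begin{lemma}\label{hex}
Suppose that $C=bcfss'e$ is a $6$-face consisting of $3$-vertices and that $fs$ and $s'e$ lie on squares. If $a$ is a $3$-vertex and $d$ is thin, then the other face $E$ at $ss'$ has size $\D$.
\end{lemma}

\begin{proof}
Here $r=1$. Take a good coloring with shared color $\rho$. At least one of $a$ and $d$ is private; call it $a^*$. By $(*)$, $B$ misses no color private to $C$.

Suppose that $b$ or $e$ has color $\rho$. Then $B$ misses a color $\gamma$ private to $A$. As $e$ has only one cyclic neighbor outside $B\cup C$, we can give one of $\rho$ and $\gamma$ to $e$ and the other to $b$. This yields two shared colors, which is impossible.

So a vertex $t\in\{s,s'\}$ has color $\rho$. Then $b$ is private, and $B$ misses exactly $\rho$ and $\omega$. Suppose that $|E|<\D$. Then $E$ misses a color $\gamma$ that is used neither on $e$ nor on the only cyclic neighbor of $t$ outside $C\cup E$. Recolor $t$ with $\gamma$ and $b$ with $\rho$. If $\gamma$ was private to $A$, two colors are now shared. Otherwise, $\gamma$ is $\omega$ or the old color of $b$. Then both $A$ and $B$ now miss $\gamma$, and giving it to $a^*$ yields two shared colors.
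\end{proof}

\subsection{Configurations with columns}

\begin{lemma}\label{col}
Let $xyuv$ be a column of a face $C$, and let $zxyz'$ be a part of the boundary of $C$. Then $|C|\ge6$. If $|C|=6$, then $z$ is not thin and lies on no column of $C$.
\end{lemma}

\begin{proof}
Let $uvx'y'$ be the other square at $uv$, and let $A\ni x,v,x'$ and $B\ni y,u,y'$ be the $\D$-faces at $v$ and $u$. By Lemma~\ref{deg}, there is a coloring $\varphi$ of $G-\{u,v\}$. In any such coloring, each of $u$ and $v$ has an available color, so each has just one, and it is the same color $\alpha$. That is,
\begin{equation}\label{rigid}
\text{$A$ misses exactly $\alpha,\varphi(y),\varphi(y')$, and $B$ misses exactly $\alpha,\varphi(x),\varphi(x')$.}
\end{equation}
The color $\varphi(y')$ appears on $C$, since otherwise giving it to $x$ would violate~\eqref{rigid}. As $A$ misses this color and $y'\in B\setminus C$, it appears on $C\setminus(A\cup B)$. The same holds for $\varphi(x')$. Since $z\neq z'$ by Lemma~\ref{tf}, we get $|C|\ge6$.

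Let $|C|=6$. The two vertices of $C\setminus(A\cup B)$ have colors $\varphi(x')$ and $\varphi(y')$, so $C$ misses $\alpha$. By~\eqref{rigid}, no recoloring outside $B\cup\{x,x'\}$ can put $\alpha$ on $A$. In particular, $z$ cannot be recolored with $\alpha$, so $z$ is not thin.

Suppose that $zsu_2v_2$ is a column of $C$. Then $u_2$, the only cyclic neighbor of $z$ outside $A\cup C$, has color $\alpha$. Let $E$ be the $\D$-face at $u_2$. The cyclic neighbors of $u_2$ outside $E$ are $z$, $v_2$ and one further vertex $z_2$. Recolor $u_2$ with a color $\gamma\ne\varphi(z_2)$ missed by $E$. Give $\alpha$ to $v_2$ if $\varphi(v_2)=\gamma$, and to $z$ otherwise. All cyclic neighbors of $v_2$ lie in $A\cup E$, so in both cases we obtain a coloring with $\alpha$ on $A$, a contradiction.
\end{proof}

\section{Discharging rules}\label{sec-rules}

Let $w(k)=240/\min\{k,16\}$. This function is convex and non-increasing, with the following values.
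\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccccccccccccc|}
\hline
$k$&3&4&5&6&7&8&9&10&11&12&13&14&15&$\ge16$\\
\hline
$w(k)$&80&60&48&40&$34\frac27$&30&$26\frac23$&24&$21\frac9{11}$&20&$18\frac6{13}$&$17\frac17$&16&15\\
\hline
\end{tabular}
\end{center}
Faces start with no charge, and a vertex $v$ starts with
\[ 120(\deg(v)-2)-\sum_{F\ni v}w(|F|). \]
Since $k\,w(k)\ge240$, Euler's formula shows that the total charge is at most $-480$.

A \emph{block} of a medium face $C$ is an edge of $C$ whose ends are $3$-vertices and whose other face is a thin triangle or a square. The block has \emph{type A} if that face is an A-triangle, \emph{type B} if it is any other thin triangle or a column of $C$, and \emph{type P} (plain) otherwise. The blocks of $C$ are disjoint. By Lemmas~\ref{tri} and~\ref{col}, all blocks of a $5$-face have type P.

A vertex of a $5$-face or a $7$-face $C$ is \emph{rich} for $C$ if both edges of $C$ at this vertex lie on $(\ge14)$-faces.

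\subsection{Rules with fixed amounts}

\begin{itemize}
\item[R1.] A vertex sends $16$ to each face for which it is rich.
\item[R2.] Let $uv$ be an edge between a medium face $C$ and a face $A$, such that $u$ is in a block of $C$ and $v$ is in none. If the block has type A, then $v$ sends $11$ to $C$. For the other types, $v$ sends $3$ to $C$ if $|A|\ge16$, and $4$ if $|A|\le15$. This rule is not applied if $C$ is a $5$-face with a rich vertex.
\item[R3.] Let $uv$ be an edge between two large faces, with $u$ on an A-triangle $T$. Suppose that $v$ is not thin, or that $v$ lies on no thin triangle and both faces have size at most $14$. Then $v$ sends $8$ to $T$.
\item[R4.] A ladder vertex $p$ receives $7.5$ for each square $pqrs$ containing it. Label the square so that $pq$ lies on the $\D$-face at $p$. The sender is $q$ if the other face at $qr$ is large or if $q$, $r$ and $s$ are all $3$-vertices. Otherwise, the sender is the first $(\ge4)$-vertex in the sequence $s,q,r$.
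\end{itemize}

The amount sent by R2 or R3 is the \emph{toll} of $v$ on the edge $uv$. Both faces at such an edge have size at least $5$, and their sizes sum to at least $20$. If the toll exceeds $4$, then both sizes are at least $6$ and their sum is at least $22$.

\subsection{Rules for the remaining charge}

The next two rules are applied after R1--R4, in this order. The charge passed on may be negative. The \emph{debt} of a vertex or a face is the negative of its current charge; a debt is paid only if it is positive.

\begin{itemize}
\item[R5.] A thin vertex divides its charge equally among its triangles. If a $3$-vertex $v$ is an end of an edge $uv$ between a square and a medium face $C$, then $v$ passes its charge to $C$ when $u$ is a $3$-vertex, and $u$ pays the debt of $v$ otherwise.
\item[R6.] A thin triangle that shares an edge with a medium face passes its charge to this face, which is unique. The debt of a non-thin triangle is paid in equal parts by its non-thin vertices.
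\end{itemize}

\section{Analysis of final charges}\label{sec-analysis}

We show that every vertex and every face ends with non-negative charge. As the total charge is negative, this proves Theorem~\ref{main}. All decimal bounds are rounded in the safe direction.

\subsection{Final charge of vertices}

Thin vertices end with zero. A ladder vertex starts with $-15$ and receives $15$. It sends nothing, since a square has no column by Lemma~\ref{col}.

Let $v$ be a $3$-vertex on exactly one square, and let $x\le y$ be the sizes of its other faces. It starts with $60-w(x)-w(y)$, where $x+y\ge20$. Suppose that $x\ge9$. By R4, $v$ sends at most $7.5$ for each incident $\D$-face. This leaves at least $60-w(9)-22.5>8$, which covers its toll. If $x\le8$, then R5 leaves $v$ with non-negative charge. When $v$ is not in a block, it sends nothing by R4, and so
\begin{equation}\label{sqdebt}
\text{the debt of $v$ is at most $8$, and at most $6$ if $y\ge16$.}
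\end{equation}
Indeed, for $x=5$ the debt is at most $4+4$ if $y=15$ and $3+3$ if $y\ge16$. For $x\ge6$, it is at most $-5+11$ if the toll is $11$, and at most $4$ otherwise.

From now on, $v$ is a vertex of none of these kinds. We first bound what it pays for its squares and triangles.

\paragraph{Payments for squares.}
Assign each payment of $v$ by R4 or R5 to the edge joining $v$ to the recipient. The one exception is when $v$ is the vertex $r$ of R4. Then $s$ is a ladder vertex, so $rs$ lies on a $\D$-face, and we assign the payment to $rs$. An edge between a square and another face of size $k$ is assigned at most
\begin{equation}\label{sqedge}
15\text{ if }k=4,\qquad 8\text{ if }5\le k\le8,\qquad 0\text{ if }9\le k\le15,\qquad 15\text{ if }k\ge16.
\end{equation}
In the last case, the amount exceeds $7.5$ only if the exception occurs. Then the other edge of the square at $v$ lies on no large face and leads to a $3$-vertex on a $\D$-face. Suppose that the faces next to a square at $v$ have sizes $x\le y$, with $x\ge5$ and $y\ge9$. Using~\eqref{sqdebt}, we see that the total $S$ assigned to the two edges of the square at $v$ satisfies
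\begin{equation}\label{onesq}
S\le15\text{ if }x\ge9,\qquad S\le8\text{ if }y\le15,\qquad S\le21\text{ in any case.}
\end{equation}

\paragraph{Payments for triangles.}
Consider a thin vertex with main faces of sizes $p\le q$, just before R5. If it is a $4$-vertex, the debt that it passes to each triangle is $(w(p)+w(q))/2-40\le-8$. If it is a $3$-vertex, its debt is $w(p)+w(q)-40$ plus its toll, which is bounded as follows.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
sizes & $p\le6$, $q\ge16$ & $p=6$, $q=15$ & $p=7$ & $p=8$ & $p\ge9$\\
\hline
debt at most & 26 & 20 & 21.3 & 18.2 & 13.2\\
\hline
\end{tabular}
\end{center}
Let $T$ be a triangle at $v$, let $x\le y$ be the sizes of the faces next to $T$ at $v$, and let $K$ be the amount that $v$ pays to $T$ by R6. Put $n(5)=n(6)=26$, $n(7)=21.3$ and $n(8)=18.2$. We claim that
\begin{equation}\label{K}
K\le\begin{cases}
n(x)+n(y)&\text{if }y\le8,\\
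25+w(y)-w(x)/2&\text{if }x\le8<y,\\
82-w(x)-w(y)&\text{if }x\ge9.
\end{cases}
\end{equation}
If $T$ has another non-thin vertex, then $K\le13$, which is below all three bounds. So assume that the other two vertices are thin. The first bound is immediate. For the third, the table shows that a thin vertex with a main face of size $k\ge9$ passes a debt of at most $41-w(k)$.

For the second bound, let $t\ge12$ be the size of the third face next to $T$. The vertex on the $y$-face passes a debt of at most $w(y)+w(t)-32$, and of at most $w(y)+w(t)-40$ if $t\ge15$. If the vertex on the $x$-face is a $4$-vertex, the two debts sum to at most $w(y)-20$. If it is a $3$-vertex and $x\le6$, then $t\ge15$ and the sum is at most $w(y)+1$. If it is a $3$-vertex and $x\ge7$, then $t\ge13$ and the sum is at most $w(y)+7.8$. This proves~\eqref{K}.

\paragraph{Sectors.}
Let $m$ be the number of $(\ge5)$-faces at $v$. If $m=0$, then all faces at $v$ are squares and $\deg(v)\ge9$. By~\eqref{sqedge}, $v$ ends with at least $45\deg(v)-240>0$.

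Otherwise, the $(\ge5)$-faces split the edges at $v$ into $m$ \emph{sectors}. By Lemma~\ref{tf}, a sector is a single edge, the two edges of a triangle, or the $j+1$ edges of a \emph{fan} of $j\ge1$ consecutive squares. The \emph{sides} of a sector are the sizes $x\le y$ of the $(\ge5)$-faces that bound it. Its \emph{gain} is $120$, $160$ or $120+60j$, respectively, minus $(w(x)+w(y))/2$, minus the payments of $v$ belonging to the sector. Here a payment by R1 is split equally between the two edges of the receiving face at $v$. The final charge of $v$ is the sum of the gains minus $240$, so we must show that the gains sum to at least $240$.

Put $h(5)=30$, $h(6)=34$, $h(7)=41$ and $h(8)=45$. We have the following lower bounds on gains, except that an edge loses a further $8$ if $v$ is rich for one of its faces.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|}
\hline
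sector & $y\le8$ & $x\le8<y$ & $x\ge9$\\
\hline
edge & $120-(w(x)+w(y))/2$ & $81.5$ & $81.5$\\
triangle & $h(x)+h(y)$ & $135-\frac32w(y)\ge95$ & $93$\\
fan & $71+45j$ & $80+45j$ & $80+45j$\\
\hline
\end{tabular}
\end{center}
The last two rows follow from~\eqref{K} and~\eqref{sqedge}. For an edge with $y\ge9$, the sum of $(w(x)+w(y))/2$ and the toll is at most $37.4$ if there is no toll, $32+4$ if the toll is $3$ or $4$, and $27.5+11$ otherwise. The same computation improves $81.5$ to $84$ if $x=5$ and $y\ge10$, and to $93$ if $x\ge14$. Note that an edge always gains at least $72$, and at least $h(x)+h(y)$ if $y\le8$.

Every sector gains at least $60$, which settles the case $m\ge4$.

\paragraph{The case $m=1$.}
The sector is a fan with $j\ge3$. If $j\ge4$, it gains at least $251$. Let $j=3$. Then the fourth face has size $x\ge14$, and $v$ starts with $60-w(x)$. If $x\le15$, then $v$ pays at most $30$, which it can afford. If $x\ge16$, then $v$ starts with $45$ and pays at most $30$ on the two outer edges of the fan. It pays at most $15$ on the two inner edges together: if both lead to ladder vertices, then the sender in R4 for the middle square is the vertex opposite to $v$.

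\paragraph{The case $m=2$.}
One sector is a fan, as $v$ is not thin. If $v$ lies on at least three squares, the gains sum to at least $206+60$ or $116+161$. Otherwise, $\cd(v)\ge18$ forces $y\ge9$. Two fans then gain at least $250$, and a fan with $j=2$ together with any other sector gains at least $170+72$.

What remains is a $4$-vertex on one square and one triangle. Here $x+y\ge19$, and the final charge is $100-w(x)-w(y)-K-S$. We apply~\eqref{onesq} and~\eqref{K}. If $x\ge9$, the final charge is at least $3$. If $x\le8$, it is at least $75-w(x)/2-2w(y)-S$. This is at least $75-24-30-21=0$ for $y\ge16$, and at least $75-59-8>0$ for $y\le15$.

\paragraph{The case $m=3$.}
If one sector is a fan, the gains sum to at least $116+60+64=240$, unless the other two are triangles with all sides equal to $5$. In that event, $\cd(v)\ge18$ forces $j\ge4$, and the fan alone suffices.

Assume that there is no fan. Let $X$, $Y$ and $Z$ be the $(\ge5)$-faces at $v$, with sizes $x\le y\le z$. If $v$ lies on $t$ triangles, then $x+y+z\ge24-t\ge21$.

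If $z\le8$, the gains sum to at least $2(h(x)+h(y)+h(z))\ge240$; it is enough to check the triples $(5,8,8)$, $(6,7,8)$ and $(7,7,7)$. If $y\ge9$, they sum to at least $3\cdot81.5$ when $v$ is not rich for $X$, and to at least $2\cdot73.5+93=240$ when it is.

So let $y\le8<z$; then $v$ is not rich for any face. Suppose that a sector next to $Z$ is a triangle. If $y\ge6$, the gains sum to at least $95+81.5+64$. If $y=5$, then $z\ge11$ and they sum to at least $102+81.5+60$. Suppose next that all three sectors are edges. Then $60-w(x)/2$ plus the gain of the edge between $X$ and $Z$ is at least $36+84$ if $x=5$, and at least $40+81.5$ otherwise. The same holds for $Y$, and the two expressions add up to the sum of the gains.

In the last situation, $v$ is a $4$-vertex on a triangle $T$ and the faces $X$, $Z$ and $Y$, in this order, and $x+y+z\ge23$. It starts with $160-w(x)-w(y)-w(z)>45$ and pays at most $22$ in tolls. Unless both other vertices of $T$ are $3$-vertices, we have $K\le18$ and are done. So assume that they are. Let $c$ be the one on $X$, and let $g(X)$ be the sum of $w(x)$, the debt of $c$, and the toll of $v$ on the edge between $X$ and $Z$. Define $g(Y)$ in the same way. We need
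\[ g(X)+g(Y)+w(z)\le160. \]

Suppose that $z\le13$. Then $v$ pays no toll to a face of size $5$ or $6$, and at most $4$ to one of size $7$ or $8$. So $g$ is at most $74$ for a $5$-face, $66$ for a $6$-face, and $60$ otherwise. If $x\ge6$, the sum is at most $66+66+27$. If $x=5$, then $\cd(c)=\D+2$, and Lemma~\ref{tri} gives $z-3\ge17-y$. Hence $y\ge7$ and $z\ge12$, and the sum is at most $74+60+20$.

Suppose that $z\ge14$. It suffices to show that $g(X)\le71$, as the argument for $Y$ is the same. If $x\ge7$, then $g(X)\le34.3+21.3+11$. If $x=6$, then $c$ and $v$ do not both pay $11$ to $X$, because two triangles joined by an edge of $X$ would contradict Lemma~\ref{two}(i). Thus $g(X)\le40+16+11+4$. Finally, let $X=vcu_1u_2u_3$ be a $5$-face. Its only possible blocks are $u_1u_2$ and $u_2u_3$. If one of them is a block, the other lies on a $(\ge15)$-face, so $u_3$ or $u_1$ is rich for $X$. Hence $X$ receives no tolls, and $g(X)=48+23=71$.

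\subsection{Final charge of faces}

Squares and large faces neither send nor receive charge. By R6, it remains to consider thin triangles surrounded by large faces, and medium faces.

\paragraph{Thin triangles surrounded by large faces.}
The vertices of such a triangle $T$ pay no tolls. A $3$-vertex passes at least $-5.2$ to $T$, and a $4$-vertex at least $13.3$. So we may assume that $T$ is an A-triangle. Let $x\le y\le z$ be the sizes of the faces next to it. Apart from what it receives by R3, $T$ has debt
\[ \delta=2(w(x)+w(y)+w(z))-120. \]
Recall that $x\ge9$ and $x+y\ge22$. If $x+y\ge24$, then $\delta\le0$.

If $x+y=22$, then by Lemma~\ref{two}(i), $T$ receives $8$ along the edge between the two smallest faces. We have $\delta\le8$ unless $x=y=z=11$. In that case, $\delta<11$ and $T$ receives $8$ three times.

If $x+y=23$ and $\delta>0$, then $\delta<4$ and $z\le14$. If $T$ received nothing by R3, all three of its outside neighbors would lie on thin triangles. This contradicts parts (i) and (ii) of Lemma~\ref{two}.

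\paragraph{Medium faces.}
Let $C$ be a medium face of size $\ell$. We first check that a thin triangle $T$ whose common edge with $C$ is not a block passes non-negative charge to $C$. If both ends of that edge are $4$-vertices, all three vertices pass positive charge to $T$. Otherwise, one end $c$ is a $3$-vertex, whose other main face has size $y\ge22-\ell$, and $\ell\ge6$. Apart from the toll of $c$, the charge of $T$ is at least
\[ 120-\tfrac32w(\ell)-\tfrac32w(21-\ell)-2w(y)\ge6. \]
This covers a toll of at most $4$. If the toll is $11$, then Lemma~\ref{two}(i) gives $\ell\ge7$ and $y\ge23-\ell$, and the expression exceeds $12$.

Now consider the blocks. Let $u$ be an end of a block, and suppose that the other edge of $C$ at $u$ is shared with a $y$-face. The \emph{share} of $u$ is
\[ 60-w(\ell)-\kappa\,w(y), \]
where $\kappa=2,\frac32,1$ for types A, B, P, respectively. Through R5 and R6, each block brings to $C$ exactly the shares of its two ends, together with anything that its triangle received by R3.

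An edge of $C$ is a \emph{link} if it joins two different blocks, and it is \emph{free} if exactly one of its ends is in a block. The \emph{value} of such an edge is the sum of the shares of its ends that are in blocks, plus the toll on the edge. The final charge of $C$ is at least the sum of the values, plus the amounts coming from R1 and R3.

If $\ell=5$, each share is $-3$ or $-4$, according to whether $y\ge16$ or $y=15$. If $C$ has a rich vertex, R1 covers all the shares. Otherwise, $C$ has at most one block, since with two blocks the fifth vertex would be rich. Then the tolls cover the shares.

Let $\ell\ge6$. The other face at a link or a free edge has size $y\ge20-\ell$, and $y\ge22-\ell$ if the edge meets a block of type A or B. If it joins two such blocks, then $\ell\ge7$ and $y\ge23-\ell$ by Lemmas~\ref{two}(i) and~\ref{col}. This gives the following lower bounds on values, listed by the types of the blocks.
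\begin{center}
\begin{tabular}{|c|ccc|cccccc|}
\hline
 & \multicolumn{3}{c|}{free edges} & \multicolumn{6}{c|}{links}\\
$\ell$ & A & B & P & AA & AB & BB & AP & BP & PP\\
\hline
6 & 1 & 0.5 & 5.8 & & & & $-5$ & 2.5 & 5.7\\
7 & 4.7 & 4.7 & 10.2 & $-8.6$ & $-1.1$ & 6.4 & 3.4 & 11.4 & 14.5\\
8 & 6.7 & 7.2 & 13 & $-4$ & 4 & 12 & 8.5 & 17.1 & 20\\
\hline
\end{tabular}
\end{center}
We may assume that some link has negative value.

Let $\ell=6$, so this link has type AP. If there are only two blocks, the free edge at the plain one compensates for it. Otherwise, the blocks have types A, P, P, and the values sum to $30-2w(y)$, where $y$ is the size of the other face at the PP link. This is zero if $y\ge16$. If $y\le15$, it is at least $-4.3$, and Lemma~\ref{hex} shows that the A-triangle has received $8$ by R3.

Let $\ell=7$. As $\ell$ is odd, there are at least two free edges, and they compensate for one negative link. If two links are negative, then there are three blocks and none is plain. The seventh vertex is then rich, and R1 compensates for the second link.

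Let $\ell=8$. Suppose that $C$ has at most three blocks of type A. Then each maximal sequence of linked blocks of type A contains at most two links and is flanked by two edges of value at least $4$, which compensate for them. Finally, suppose that $C$ has four blocks of type A. A negative link has value $-4$ and lies on a $15$-face. By parts (i) and (iii) of Lemma~\ref{two}, one of the two triangles joined by this link has a non-thin neighbor outside $C$, and so it has received $8$ by R3. Each triangle meets two links, so these amounts compensate for all negative links. This completes the proof of Theorem~\ref{main}.

\end{document}
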